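\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\C}{\mathbf C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\triangleright}
\newcommand{\qp}[1]{(#1;q^4)_\infty}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bj}{{\bar\jmath}}

\begin{document}
\begin{center}
{\Large\bf Vertex Models with Mixed Spins\\[2mm] beyond the Crystal Limit}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
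\noindent
Hong, Kang, Miwa and Weston identified the semi-infinite paths of the alternating spin vertex model with a tensor product of highest weight crystals, and conjectured the same identification for modules. We prove a Hilbert space form of their conjecture for all $-1<q<0$, and for finitely many different spins arranged in any order. We also prove their conjecture on the vacua, determine the form of the whole spectrum of the transfer matrices, and obtain an explicit gap.
\end{abstract}

\section{Introduction}

In \cite{DFJMN}, the anti-ferromagnetic XXZ chain was solved by starting from a postulate \cite{FM}. One half of the chain, with a N\'eel boundary condition, is taken to be a level one module of $U_q(\widehat{sl}_2)$, and the corner transfer matrix is taken to act on it as $\z^{-D}$, with $D$ the principal grading. Higher spins were treated in the same manner in \cite{Idz}. For alternating spins $\frac m2>\frac n2$, Hong, Kang, Miwa and Weston \cite{HKMW} proposed that
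\begin{equation}\label{conj}
\cdots\ot\C^{m+1}\ot\C^{n+1}\ot\C^{m+1}\ot\C^{n+1}\simeq V(\la)\ot V(\mu),
\end{equation}
where $\la$ and $\mu$ have levels $m-n$ and $n$. Their main theorem \cite[Theorem 3.2]{HKMW} is the case $q=0$: the path space is the crystal $B(\la)\ot B(\mu)$, and the energy of a path is its degree. For $q\ne0$, both \eqref{conj} and the formula $(-q)^D$ for the vacua are left there as conjectures.

The crystal theorem has since been generalised. Non-perfect crystals were considered in \cite{HKKOT}. Okado, Schilling and Shimozono \cite{OSS} treated any number of perfect crystals in many affine types, and Naoi \cite{Naoi} related such products to Demazure crystals. These results all concern $q=0$. The closest result that we know for $q\neq0$ is due to Etingof \cite{Et}. For spin $\frac12$, and over formal power series in $q$, he proved the convergence of the products of vertex operators which define the expected map from $V(\La_i)$ to formal sums of paths. The spin-$\frac12$ model has also been studied rigorously in \cite{ADW}, where two N\'eel ordered ground states are constructed, and in the recent preprint \cite{Pre} on Baxter's formulas. We have not compared \cite{Pre} with our spin-$\frac12$ case, and claim no priority where the two may overlap.

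In this paper we fix an arbitrary $q$ with $-1<q<0$. The left side of \eqref{conj} then needs a definition, because the path expansion of a highest weight vector already has infinitely many terms of order $q$ \cite{MW}. We use the definition customary in quantum statistical mechanics: an infinite tensor product with a boundary condition is an irreducible representation of the algebra of local spin operators. We allow any sequence of spins that takes finitely many values $\frac{n_1}2<\dots<\frac{n_r}2$, each infinitely often. It need not be periodic. Our results are as follows.

(i) \emph{The semi-infinite tensor product} (Theorem \ref{main}). Let $\la_s$ be dominant of level $n_s-n_{s-1}$, where $n_0=0$. The completion of $V(\la_r)\ot\cdots\ot V(\la_1)$ is an irreducible representation of the spin algebra, compatibly with the comultiplication. Different weights give inequivalent representations. The corner transfer matrix Hamiltonian is implemented by $D$. For the alternating chain, the limit $q\to0$ of this identification is the crystal isomorphism of \cite{HKMW}.

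(ii) \emph{The transfer matrices} (Theorem \ref{spec}). The conjectured vacua span the leading eigenspace. The rest of the spectrum consists of finite products of the one-particle eigenvalue $\tau(\z/\xi)$ with $|\xi|=1$.

(iii) \emph{The gap} (Theorem \ref{gap}). For periodic chains, the vacua are ground states of the local Hamiltonian, with an explicit lower bound on the gap. This includes the XXZ chain with any anisotropy $\Delta<-1$.

The intertwiners that we use are those of \cite{Nak,MW,HKMW}, and their inversion and exchange relations are known as identities between analytically continued matrix elements. We show that the intertwiners are unitary operators, and argue from there. The only analytic input is one level-$1$ two-point function. Several ideas are borrowed. Half chains are described by Cuntz isometries in \cite{FNW}, and irreducibility is studied through the associated transfer operator in \cite{BJKW}. Finding eigenvalues from analyticity and an inversion relation is a traditional method \cite{Bax,KSZ}. Inner functions play a similar role for standard subspaces in \cite{LW}.

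The paper is organised as follows. Section \ref{s2} defines the model and states the main theorem. Section \ref{s3} contains two versions of Schur's lemma. These are applied to level-$1$ intertwiners in Section \ref{s4}, and to half transfer matrices in Section \ref{s5}. Section \ref{s6} treats the full transfer matrices. The main theorem and the gap are proved in Section \ref{s7}, and Section \ref{s8} is a summary.

\section{The Vertex Model}\label{s2}

\subsection{Unitary modules}

Put $x=-q\in(0,1)$ and $U=U'_q(\widehat{sl}_2)$. As in \cite{MW,HKMW}, the comultiplication is
\[
e_i\mapsto e_i\ot1+t_i\ot e_i,\qquad f_i\mapsto f_i\ot t_i^{-1}+1\ot f_i,\qquad t_i\mapsto t_i\ot t_i .
\]
It is compatible with the involution $t_i^*=t_i$, $e_i^*=qt_if_i$, $f_i^*=qt_i^{-1}e_i$. An integrable module is \emph{unitary} if it has an inner product for which $*$ is the adjoint. We write $E_i,F_i,K_i$ for the matrices of $e_i,f_i,t_i$ on a finite-dimensional module, and often omit $i$.

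The evaluation module $V^{(n)}_\z$ has an orthonormal basis $u_0,\dots,u_n$, with
\begin{equation}\label{ev}
t_1u_l=q^{n-2l}u_l,\qquad f_1u_l=\z^{-1}q^{l+1-n}\beta_lu_{l+1},\qquad e_1u_{l+1}=\z q^{-l}\beta_lu_l ,
\end{equation}
where $\beta_l=\sqrt{(1-q^{2l+2})(1-q^{2n-2l})}/(1-q^2)$. The generators with index $0$ are the conjugates of these by $J:u_l\mapsto u_{n-l}$. This module is unitary for $|\z|=1$. On $V^{(n)}=V^{(n)}_1$ the matrices are real, and $JEJ=F$, $JKJ=K^{-1}$.

For $\la$ dominant, $V(\la)$ is unitary with $\|v_\la\|=1$. Indeed, the upper global basis is orthonormal up to $O(q)$ \cite{Kas}, so the invariant form is positive for small $|q|$. It cannot degenerate in $-1<q<0$, because $V(\la)$ remains irreducible with the same character. (For $q>0$ see \cite{ZG}.) We denote the Hilbert space completion of a unitary module $M$ by $\bar M$, and that of $V(\la)$ by $\cH_\la$. Elements of $M$ are called \emph{finite} vectors.

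Let $M$ be a finite tensor product of modules $V(\la)$. Its principal grading $D\geq0$ vanishes on the top vector, and $f_i$ raises it by $1$. We shall use two elementary facts.

\smallskip\noindent
(G) \emph{The dimension of the degree $d$ part of $M$, and the norms of the generators on it, are $e^{O(\sqrt d)}$.} The first bound follows from the Weyl--Kac formula. The second follows from \eqref{ev}, since an $i$-string meeting degree $d$ has length $O(\sqrt d)$. In particular $x^{cD}$ is of trace class for all $c>0$.

\smallskip\noindent
(T) \emph{Let $W$ be finite-dimensional. An invariant sesquilinear form on $W\ot V(\la)$, or on $V(\la)\ot W$, is determined by its restriction to degree zero.} This holds because the degree zero part is stable under $e_i,t_i$ and generates the module under the $f_i$.

\smallskip
A \emph{morphism} $X:\bar M\to\bar M'$ of unitary modules is a bounded operator with $\ip{w,Xav}=\ip{a^*w,Xv}$ for all $a\in U$ and all finite $v,w$. Equivalently, for $i=0,1$, it preserves the isotypic components of $\langle e_i,f_i,t_i\rangle$ and commutes with this subalgebra on each of them. (The Casimir element is symmetric and separates the components, and the generators are bounded on each.) Hence morphisms are closed under composition, adjoints and tensor products.

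\subsection{The corner transfer matrix}

Any tensor product of modules $V^{(n)}_\z$ with $|\z|=1$ is irreducible, because the $q$-strings are in general position \cite{CP}. So for $|\z_1|=|\z_2|=1$ the intertwiner
\[
\bar R^{(n,m)}(\z_1/\z_2):V^{(n)}_{\z_1}\ot V^{(m)}_{\z_2}\to V^{(m)}_{\z_2}\ot V^{(n)}_{\z_1},\qquad u_0\ot u_0\mapsto u_0\ot u_0,
\]
is unitary. It is rational in $\z_1/\z_2$. Applying $f_1^{n+m}$ shows that it sends $u_n\ot u_m$ to $u_m\ot u_n$, so it commutes with $J\ot J$.

Fix integers $0=n_0<n_1<\dots<n_r$ and a sequence $s(1),s(2),\dots$ in $\{1,\dots,r\}$ in which every value occurs infinitely often. Put
\[
W_N=V^{(n_{s(N)})}\ot\cdots\ot V^{(n_{s(1)})},\qquad \cA_N=\End W_N,\qquad \cA=\bigcup_N\cA_N ,
\]
with inclusions $a\mapsto1\ot a$. Thus $\cA$ is the algebra of local spin operators.

The $N\times N$ corner of the lattice is the operator $A_N(\z)$ on $W_N\ot W_N$. It is the product of the $N^2$ matrices $\bar R(\z)$ which carry the left copy of $W_N$, with spectral parameter $\z$, through the right copy, with spectral parameter $1$. Irreducibility gives $A_N(1)=1$. Hence $H_N=-A_N'(1)$ is self-adjoint.

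We regard $A_N(\z)$ and $H_N$ as elements of $\cA$. If $N$ is a period of the chain, they lie in $\cA_{2N}$. In general, for large $N'$, a product of matrices $\bar R(1)$ on the sites $N+1,\dots,N'$ identifies $W_{N'}$ with a product $W'\ot W_N\ot W_N$, and we use this identification.

Suppose that the chain has period $L$. Let $\mathsf S$ be the shift by $L$ sites, and put $\mathsf h^{(j)}=\mathsf S^{j-1}H_L$. For $N=cL$, the corner $A_N$ is a $c\times c$ array of copies of $A_L$, so $H_N=\sum_{j=1}^{2c-1}\min(j,2c-j)\,\mathsf h^{(j)}$. Therefore
\begin{equation}\label{ctm}
[H_N,a]=[H_{CTM},a]\quad(a\in\cA_N),\qquad H_{CTM}=\sum_{j\ge1}j\,\mathsf h^{(j)} .
\end{equation}
For the alternating chain, this is the operator $H_{CTM}$ of \cite[Section 2.3]{HKMW}.

\subsection{The space of states}

A \emph{boundary condition} is a tuple $\bl=(\la_r,\dots,\la_1)$ of dominant weights, with $\la_s$ of level $n_s-n_{s-1}$. Set
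\[
\cH_\bl=\cH_{\la_r}\ot\cdots\ot\cH_{\la_1},\qquad \cH=\bigoplus_\bl\cH_\bl ,
\]
and let $1_\bl$ be the projection onto $\cH_\bl$. Let $\s$ exchange $\La_0$ and $\La_1$, and let $\s_s\bl$ be the result of applying $\s$ to $\la_1,\dots,\la_s$. Put
\[
j_s(\bl)=\ip{h_0,\la_1+\dots+\la_s},\qquad \bl_N=\s_{s(N)}\cdots\s_{s(1)}\bl .
\]
The \emph{ground state path} is $\bar p(N)=j_{s(N)}(\bl_{N-1})$. For the alternating chain it agrees with the one in \cite{HKMW}.

\begin{thm}\label{main}
Let $-1<q<0$. There are unitary morphisms $\Gamma_N:\cH_\bl\to\cH_{\bl_N}\ot W_N$ such that
\[
\pi(a)=\Gamma_N^*(1\ot a)\Gamma_N\qquad(a\in\cA_N)
\]
defines a representation of $\cA$ with the following properties.
\begin{enumerate}
\item[(i)] The representations $\cH_\bl$ are irreducible and mutually inequivalent.
\item[(ii)] For every $N$ and $|\z|=1$ we have $\z^{-D}=Z_1\,\pi(A_N(\z))\,Z_2$, where $Z_1,Z_2$ are unitary operators commuting with $\pi(\cA_N)$. For $a\in\cA_N$, the operator $\pi(a)$ preserves the domain of $D$, and
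\[
[D,\pi(a)]=\pi([H_N,a]).
\]
\item[(iii)] For $b\in B(\la_r)\ot\cdots\ot B(\la_1)$, let $v_b$ be the corresponding tensor product of upper global basis vectors. As $q\to0$, the state $\ip{v_b,\pi(\cdot)v_b}$ tends to the product state of $\cdots\ot u_{p_b(2)}\ot u_{p_b(1)}$ for a sequence $p_b$. The top vector gives $\bar p$. For the alternating chain, $b\mapsto p_b$ is the crystal isomorphism of \cite[Theorem 3.12]{HKMW}.
\end{enumerate}
\end{thm}

The proof will be completed in Section \ref{s7}.

\section{Endomorphisms of Tensor Products}\label{s3}

We need one lemma for each order of the factors. The first depends on boundedness, and is false for formal intertwiners.

\begin{lem}\label{left}
Let $W$ be an irreducible finite-dimensional unitary module, and let $M$ be a finite tensor product of modules $V(\la)$. Every endomorphism $X$ of $W\ot\bar M$ has the form $1\ot Q$, with $Q$ an endomorphism of $\bar M$. In particular, $X$ is a scalar if $M=V(\la)$.
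\end{lem}

\begin{proof}
Regard operators on $\bar M$ as sesquilinear forms on $M$. They carry the adjoint action
\[
t_i\ad y=t_iyt_i^{-1},\qquad e_i\ad y=e_iy-t_iyt_i^{-1}e_i,\qquad f_i\ad y=(f_iy-yf_i)t_i .
\]
View $X$ as a matrix whose entries are operators on $\bar M$. With $\ad$ acting on the entries, the morphism property reads
\begin{equation}\label{adX}
t\ad X=K^{-1}XK,\qquad e\ad X=K^{-1}[X,E],\qquad f\ad X=XF-FKXK^{-1}.
\end{equation}
So the entries span a finite-dimensional module $S$ of level zero, which consists of bounded operators. We may assume $S\ne0$.

Let $y_d$ be the component of $y$ which raises the degree by $d$, and put
\[
(y,y')=\Tr(x^{2D}y^*y')=\sum_d(y_d,y'_d).
\]
Consider homogeneous operators whose norms grow as in (G). All the traces below then converge absolutely. Since $t^{-1}ex^{2D}t=x^{2D}e$, cyclicity gives $\Tr(x^{2D}\,e\ad z)=0$. Take $z=y^*y'$, and use
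\[
e\ad(y^*y')=-q^{-1}(f\ad y)^*y'+(t^{-1}\ad y)^*(e\ad y').
\]
On replacing $y$ by $t\ad y$ we find $(y,e\ad y')=(e^*\ad y,y')$. Also $t\ad$ is symmetric. Thus the adjoint action is unitary, degree by degree.

Define operators $G_d\ge0$ on $S$ by $(y,G_dy')=(y_d,y'_d)$. Then $\sum_dG_d=1$, and unitarity gives
\[
G_dt_i=t_iG_d,\qquad G_{d+1}f_i=f_iG_d\qquad\text{on }S.
\]
Let $w$ be the largest $h_1$-weight of $S$. Then $f_0^wf_1^w$ is an automorphism of the weight space $S_w$, and it conjugates $G_d$ into $G_{d+2w}$. So the non-negative sequence $\operatorname{tr}(G_d|_{S_w})$ has period $2w$. Its sum is $\dim S_w$, which is finite and positive. Hence $w=0$, and $S$ is a trivial module. By \eqref{adX}, $X$ commutes with all $E_i,F_i,K_i$, and the lemma follows.
\end{proof}

\begin{lem}\label{right}
If $\mu$ has level $k\le n$, every endomorphism $X$ of $\cH_\mu\ot V^{(n)}$ is a scalar.
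\end{lem}

\begin{proof}
Fix $i$, and put $X_d=\ip{v_\mu|Xf_i^d|v_\mu}\in\End V^{(n)}$. Commutation with $f_i$ gives $X_{d+1}=[F,X_d]K$. The matrix $X_0$ is diagonal, so $X_0=g_0(K^{-1})$ for a polynomial $g_0$ of degree at most $n$. By induction,
\[
X_d=F^dg_d(K^{-1}),\qquad g_{d+1}(z)=\bigl(g_d(z)-g_d(q^2z)\bigr)/z .
\]
Each step lowers the degree by exactly one. If $d\le n$ and $X_d=0$, then $g_d$ has $n+1-d$ distinct roots, so it is zero. Now $X_d=0$ for $d=\ip{h_i,\mu}+1$. Hence $\deg g_0\le\ip{h_i,\mu}$.

Thus $X_0$ is a polynomial in $K_1^{-1}$ of degree at most $\ip{h_1,\mu}$, and also a polynomial in $K_0^{-1}=K_1$ of degree at most $\ip{h_0,\mu}$. The difference of these two expressions is a Laurent polynomial with $k+1$ consecutive exponents, and it vanishes at $n+1>k$ points. So it is zero, and $X_0$ is a scalar. By (T), $X$ is the same scalar.
\end{proof}

\section{Level-1 Intertwiners}\label{s4}

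For a map $\Phi:V^{(\ell)}\ot M\to M'\ot V^{(\ell')}$, whose target is completed with respect to the grading, we write
\[
\Phi(u_l\ot v)=\sum_j\Phi_{lj}v\ot u_j,\qquad \Phi_{lj}=\sum_d\Phi_{lj,d},\qquad \Phi(\z)=\z^D\Phi\z^{-D}.
\]
Here the \emph{mode} $\Phi_{lj,d}$ raises the degree by $d$. If $\Phi$ is an intertwiner, then $\Phi(\z)$ is an intertwiner for $V_\z^{(\ell)}$ and $V_\z^{(\ell')}$. We put $\bar l=\ell-l$ and $\bj=\ell'-j$. The matrix element between the top vectors of $M$ and $M'$ is called the \emph{top element}.

The following results are quoted from \cite{Nak}, \cite[Section 3.3]{MW} and \cite[Propositions 4.1, 4.2, Lemma 4.3 and Section 5]{HKMW}.

\begin{prop}\label{known}
For $\ell\ge0$ and $i=0,1$, there is an intertwiner
\[
\Phi:V^{(\ell)}\ot V(\La_i)\to V(\La_{1-i})\ot V^{(\ell+1)},
\]
unique up to a scalar. It can be normalised so that the following hold.
\begin{enumerate}
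\item[(a)] The top element is $u_l\mapsto c_lu_{l+1}$ for $i=0$, and $u_l\mapsto c_{\ell-l}u_l$ for $i=1$, where $c_l=\sqrt{(1-q^{2l+2})/(1-q^{2\ell+2})}$.
\item[(b)] The series $\sum_{d\geq0}z^d\ip{v_{\La_i},\Phi_{lj,-d}\Phi_{l'j',d}\,v_{\La_i}}$ is the expansion of a polynomial multiplied by $\qp{q^{2\ell+6}z^2}/\qp{q^{2\ell+4}z^2}$. In particular it converges for $|z|<x^{-2}$.
\item[(c)] $\sum_{j,d}x^d\ip{v_{\La_i},\Phi_{\bar l\bj,-d}\Phi_{l'j,d}\,v_{\La_i}}=\delta_{ll'}/g_\ell$, where $g_\ell=\qp{q^{2\ell+2}}/\qp{q^{2\ell+4}}$.
\end{enumerate}
\end{prop}

We write $\doteq$ for equality up to a scalar of modulus one.

\begin{prop}\label{one}
After multiplication by $\sqrt{g_\ell}$, the intertwiner $\Phi$ extends to a unitary morphism $V^{(\ell)}\ot\cH_{\La_i}\to\cH_{\La_{1-i}}\ot V^{(\ell+1)}$. It satisfies
\begin{gather}
\Phi_{lj,d}^{\,*}=x^d\,\Phi_{\bar l\bj,-d},\label{cross}\\
\sum_d\rho^d\|\Phi_{lj,d}v\|<\infty\qquad(v\text{ finite},\ 0<\rho<x^{-3/2}).\label{decay}
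\end{gather}
For $|\z_1|=|\z_2|=1$, on $V^{(\ell)}_{\z_1}\ot V^{(\ell')}_{\z_2}\ot\cH_{\La_i}$ we have
\begin{equation}\label{exch}
\bar R^{(\ell+1,\ell'+1)}(\z_1/\z_2)\,\Phi(\z_1)\Phi(\z_2)\doteq\Phi(\z_2)\Phi(\z_1)\,\bar R^{(\ell,\ell')}(\z_1/\z_2),
\end{equation}
with a scalar that does not depend on $i$.
\end{prop}

\begin{proof}
The intertwining relations are $\Phi Kt=tK\Phi$ and
\begin{equation}\label{rel}
\Phi E+\Phi Ke=e\Phi+tE\Phi,\qquad \Phi Ft^{-1}+\Phi f=fK^{-1}\Phi+F\Phi .
\end{equation}
Define $\tilde\Phi_{lj}=(\Phi_{\bar l\bj})^*$. Take the adjoints of the entries in these relations and conjugate by $J$. This gives $\tilde\Phi Kt=tK\tilde\Phi$ and
\[
\tilde\Phi E+qe\tilde\Phi=q\tilde\Phi Ke+tE\tilde\Phi,\qquad
\tilde\Phi Ft^{-1}+q^{-1}fK^{-1}\tilde\Phi=q^{-1}\tilde\Phi f+F\tilde\Phi .
\]
These are the relations \eqref{rel} with $E,F$ replaced by $x^{-1}E,xF$. By (a) and uniqueness, $\tilde\Phi=\Phi(x^{-1})$, which is \eqref{cross}.

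It follows that $\|\Phi_{lj,d}v_{\La_i}\|^2=x^d\ip{v_{\La_i},\Phi_{\bar l\bj,-d}\Phi_{lj,d}v_{\La_i}}$. So (b) gives \eqref{decay} for $v=v_{\La_i}$. The degree zero part generates $V^{(\ell)}\ot V(\La_i)$, and by (G) the generators preserve this decay. Hence \eqref{decay} holds for all finite $v$.

By \eqref{decay} and (G), the form $\ip{\Phi w,\Phi w'}$ is finite and invariant. By (c) and \eqref{cross} it equals $g_\ell^{-1}\ip{w,w'}$ in degree zero, and by (T) it does so everywhere. Thus $\sqrt{g_\ell}\,\Phi$ is an isometric morphism. Its range projection is the identity by Lemma \ref{right}.

Both sides of \eqref{exch} are now unitary morphisms between the same spaces, so they are proportional by Lemma \ref{left}. The diagram symmetry $\s$, acting as $J$ on evaluation modules, preserves $\Phi$ and $\bar R$ and exchanges the two values of $i$. So the scalar is the same for both.
\end{proof}

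From now on $\Phi$ has the unitary normalisation.

\section{Half Transfer Matrices}\label{s5}

\subsection{Intertwiners of higher level}

Write a weight of level $k$ as $\la=\La_{i_1}+\dots+\La_{i_k}$. Put $M=V(\La_{i_1})\ot\cdots\ot V(\La_{i_k})$, and let $M'$ be the same product with $\s$ applied to each weight. Passing $V^{(\ell)}$ through the $k$ factors gives a unitary morphism
\[
\Psi:V^{(\ell)}\ot\bar M\to\bar M'\ot V^{(\ell+k)}.
\]
By Proposition \ref{known}(a), its top element has the form
\begin{equation}\label{top}
u_l\mapsto c\,u_{l+\ip{h_0,\la}},\qquad c=c(l,\ell,\la)>0,\qquad \lim_{q\to0}c=1 .
\end{equation}
The top vectors generate submodules $\cH_\la\subset\bar M$ and $\cH_{\s\la}\subset\bar M'$. The next statement corresponds to \cite[Proposition 5.3]{HKMW}, which was obtained from the deformed Virasoro algebra. Here a trace suffices.

\begin{prop}\label{high}
The map $\Psi$ restricts to a unitary morphism
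\[
\Phi^{(\ell,\ell+k)}:V^{(\ell)}\ot\cH_\la\to\cH_{\s\la}\ot V^{(\ell+k)},
\]
which does not depend on the order of $i_1,\dots,i_k$.
\end{prop}

\begin{proof}
Let $P'$ be the projection onto $\cH_{\s\la}$. By Lemma \ref{left}, $\Psi^*(P'\ot1)\Psi=1\ot Q$. By Lemma \ref{right}, $Q$ is a minimal projection among the endomorphisms of $\bar M$. Decompose $M=\bigoplus_\nu V(\nu)\ot\Omega_\nu$. Then $Q=1\ot|\omega\rangle\langle\omega|$ for a unit vector $\omega$ in some $\bar\Omega_\nu$. By \eqref{top}, $Q$ does not annihilate the top vector, so $\nu=\la$.

Let $\Psi'$ be the analogue of $\Psi$ with $M$ and $M'$ exchanged. Relation \eqref{cross} gives $\Psi_{lj}x^D=x^D(\Psi'_{\bar l\bj})^*$. As $\Psi'$ is isometric,
\begin{equation}\label{inv}
\sum_j\Psi_{lj}\,x^{2D}\,\Psi_{lj}^*=x^{2D}.
\end{equation}
Put $\chi_\la=\Tr_{V(\la)}x^{2D}$. Since $Q=\sum_j\Psi_{lj}^*P'\Psi_{lj}$, we obtain
\[
\chi_\la\,\ip{\omega,x^{2D}\omega}=\Tr(x^{2D}Q)=\Tr(x^{2D}P')=\chi_{\s\la}=\chi_\la .
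\]
Hence $\omega$ has degree zero, and $Q$ is the projection onto $\cH_\la$. Finally, Lemma \ref{left} determines the restriction up to a phase, and \eqref{top} fixes the phase.
\end{proof}

Define the \emph{half transfer matrix}
\[
\phi^s:\cH_\bl\to\cH_{\s_s\bl}\ot V^{(n_s)}
\]
by passing $V^{(0)}=\C$ through $\cH_{\la_s},\dots,\cH_{\la_1}$ in turn, using Proposition \ref{high}. For $r=2$, these are the operators $\phi^A,\phi^B$ of \cite{HKMW} with the unitary normalisation.

The components $\phi_j=\phi^s_j$, $0\le j\le n_s$, are restrictions of sums of tensor products of level-$1$ components. So they inherit \eqref{cross}, \eqref{decay} and \eqref{inv}. For $|\z|=1$ we have
\begin{equation}\label{cuntz}
\sum_j\phi_j(\z)^*\phi_j(\z)=1,\qquad \phi_j(\z)\phi_{j'}(\z)^*=\delta_{jj'},\qquad \phi_j(\z)^*=\phi_\bj(\z/x).
\end{equation}
Matrix elements of $\phi_j(\z)$ between finite vectors are Laurent polynomials. By the maximum principle, $\|\phi_j(\z)\|\le1$ for $1\le|\z|\le x^{-1}$.

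For $|\z_1|=|\z_2|=1$ we also have
\begin{equation}\label{exch2}
\bar R^{(n_s,n_{s'})}(\z_1/\z_2)\,\phi^s(\z_1)\phi^{s'}(\z_2)\doteq\phi^{s'}(\z_2)\phi^s(\z_1)
\end{equation}
on all of $\cH$, with a single scalar. To see this, let $s\ge s'$. The first line passes alone through $n_s-n_{s'}$ level-$1$ factors, while the second line is still $V^{(0)}$. Both lines then pass through the remaining $n_{s'}$ factors, and we apply \eqref{exch} at each of them. The case $s<s'$ follows by inverting $\bar R$.

\subsection{The commutant of the modes}

\begin{lem}\label{modes}
Let $X$ be a homogeneous linear operator on the finite vectors of $\cH$. Suppose that there are signs $\eta_s$ with $\phi^s_{j,d}X=\eta_sX\phi^s_{j,d}$ for all $s,j,d$. Then $X$ is a linear combination of the $1_\bl$.
\end{lem}

\begin{proof}
First let $r=1$, and write $\phi=\phi^1$, $k=n_1$. Let $S$ be the span of all monomials in the modes applied to the vectors $v_\mu$. We claim that $S$ contains every finite vector. With $j=\ip{h_1,\mu}$, formula \eqref{top} gives
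\[
\phi\,v_{\s\mu}=c\,v_\mu\ot u_j+\sum_if_iv_\mu\ot w_i+(\text{terms of degree}\geq2).
\]
This vector is annihilated by $e_i$. So if $\ip{h_i,\mu}>0$, then $w_i$ is a non-zero multiple of $E_iu_j$, which is itself non-zero. Since $E_0u_j$ and $E_1u_j$ have different weights, $f_iv_\mu\in S$. By \eqref{rel}, $f_i\phi_{j',d}$ is a combination of $\phi_{j',d}f_i$ and $\phi_{j'\pm1,d+1}$. Hence $S$ is stable under $f_i$, and the claim follows.

Thus $X=0$ as soon as $X$ annihilates all the $v_\mu$. This settles negative degree. Positive degree follows by taking adjoints, using \eqref{cross}. Suppose that $X$ has degree zero. It commutes with $\phi_{k-j,0}\phi_{j,0}$. By \eqref{top}, this operator acts on the span of the $v_\mu$ as a non-zero multiple of the projection onto the vector with $\ip{h_0,\mu}=j$. Hence $Xv_\mu=a_\mu v_\mu$, and $a_{\s\mu}=\eta_1a_\mu$. Then $X-\sum a_\mu1_\mu$ satisfies the hypothesis and annihilates every $v_\mu$, so it vanishes.

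Now let $r>1$. The operator $\phi^1$ acts only on the last factor. Apply the case $r=1$ to the matrix elements of $X$ in the other factors. We get $X=\sum_\mu X^\mu\ot1_\mu$, with $X^{\s\mu}=\eta_1X^\mu$. For $s\ge2$,
\[
\phi^s_j=\sum_l\tilde\phi^s_l\ot\Phi^{(n_s-n_1,n_s)}_{lj},
\]
where the $\tilde\phi^s$ are the half transfer matrices for the integers $n_2-n_1,\dots,n_r-n_1$. Take the matrix element of $\phi^s_{j,d}X=\eta_sX\phi^s_{j,d}$ between $v_\mu$ and $v_{\s\mu}$ in the last factor. By \eqref{top}, we obtain $\tilde\phi^s_{l,d}X^\mu=\eta_s\eta_1X^\mu\tilde\phi^s_{l,d}$ for every $l$ and $d$. Induction on $r$ completes the proof.
\end{proof}

\section{Diagonalisation of the Transfer Matrices}\label{s6}

Let $\cF=\cH\ot\cH^*$ be the space of Hilbert--Schmidt operators on $\cH$, and put $\cF_{\bl\bmu}=1_\bl\cF1_\bmu$. Following \cite[Section 6.2]{HKMW}, the full transfer matrices are
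\[
T_s(\z)y=\sum_j\phi^s_j(\z)\,y\,\phi^s_\bj(\z)\qquad(y\in\cF,\ 1\le|\z|\le x^{-1}).
\]
The one-particle eigenvalue of \cite{JM,HKMW} is
\[
\tau(\z)=\z^{-1}\frac{\qp{q\z^2}\qp{q^3\z^{-2}}}{\qp{q\z^{-2}}\qp{q^3\z^2}} .
\]
It is odd and holomorphic in the annulus $\mathbf A=\{x^{1/2}<|\z|<x^{-3/2}\}$. Its only zeros there are the simple zeros $\pm\sqrt{-1}\,x^{-1/2}$. It has modulus one for $|\z|=1$, and $\tau(\z)\tau(\z/x)=1$. By the maximum principle,
\begin{equation}\label{gamma}
\gamma(\rho):=\max_{|\z|=\rho}|\tau(\z)|<1\qquad(1<\rho<x^{-1}).
\end{equation}

\begin{thm}\label{spec}
There is a unitary isomorphism $\cF\simeq L^2(Y)$ under which each $T_s(\z)$ is multiplication by a function of the form
\begin{equation}\label{prod}
\mathsf t_s(\z)=\eta_s\prod_{i=1}^{\kappa_s}\tau(\z/\xi_{s,i}),\qquad \eta_s=\pm1,\quad 0\le\kappa_s<\infty,\quad|\xi_{s,i}|=1 .
\end{equation}
Here $\eta_s,\kappa_s,\xi_{s,i}$ depend on the point of $Y$, but not on $\z$. Moreover:
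\begin{enumerate}
\item[(i)] The subspace on which all $\kappa_s$ vanish is spanned by the vacua $x^D1_\bl$, and $T_s(\z)\,x^D1_\bl=x^D1_{\s_s\bl}$.
\item[(ii)] On the orthogonal complement of the vacua, $\|T_1(\z)\cdots T_r(\z)\|\le\gamma(|\z|)<1$ for $1<|\z|<x^{-1}$.
\item[(iii)] On $\cF_{\bl\bmu}$ we have $\kappa_s\equiv j_s(\bl)-j_s(\bmu)\pmod2$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the unit circle.} Let $|\z|=1$. The relations \eqref{cuntz} show that $T_s(\z)$ is unitary and that $T_s(\z)^*=T_s(\z/x)$. For bounded $X$ put
\[
\theta_{s,\z}(X)=\phi^s(\z)^*(X\ot1)\phi^s(\z)=\sum_j\phi^s_j(\z)^*X\phi^s_j(\z).
\]
These $*$-endomorphisms commute with each other, by \eqref{exch2}. Since $\phi_j(\z)x^D=x^D\phi_\bj(\z)^*$, we have
\begin{equation}\label{Tth}
T_s(\z)(x^DX)=x^D\theta_{s,\z}(X).
\end{equation}
The operators $x^DX$ are dense in $\cF$. So the unitary operators $T_s(\z)$ commute, and they generate a commutative von Neumann algebra. We realise it by multiplication operators on a $\s$-finite space $L^2(Y)$.

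\emph{Step 2: parity.} Each simple root changes the $h_1$-weight by $\pm2$. Compare weights modulo $4$ with the top element \eqref{top}. We find that $\phi^s_{j,d}$ vanishes on $\cH_\bl$ unless $d\equiv j-j_s(\bl)\pmod 2$. As $j_s(\s_s\bmu)=n_s-j_s(\bmu)$, it follows that
\begin{equation}\label{par}
T_s(-\z)=T_s(\z)\Pi_s,\qquad \Pi_s=(-1)^{j_s(\bl)-j_s(\bmu)}\text{ on }\cF_{\bl\bmu}.
\end{equation}
In particular, $\Pi_s$ is multiplication by a function with values $\pm1$.

\emph{Step 3: continuation.} Let $y=|v\rangle\langle w|$, with $v,w$ finite. By \eqref{cross},
\[
T_s(\z)y=\sum_j\bigl|\phi_j(\z)v\bigr\rangle\bigl\langle\phi_j\bigl(1/(x\bar\z)\bigr)w\bigr| .
\]
By \eqref{decay}, this extends to an $\cF$-valued holomorphic function on $\mathbf A$. Its Laurent coefficients are $T_{s,d}\,y$, where $T_{s,d}$ is a Fourier coefficient of $T_s$ on the unit circle. Each $T_{s,d}$ is multiplication by a function $\mathsf t_{s,d}$, and
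\[
\sum_d\rho^d\|\mathsf t_{s,d}\,y\|_{L^2(Y)}<\infty\qquad(x^{1/2}<\rho<x^{-3/2}).
\]
Countably many such $y$ span a dense subspace, so their supports cover $Y$ up to a null set. Therefore, at almost every point of $Y$, the series $\mathsf t_s(\z)=\sum_d\mathsf t_{s,d}\z^d$ converges on all of $\mathbf A$. For $1\le|\z|\le x^{-1}$, the operator $T_s(\z)$ is multiplication by $\mathsf t_s(\z)$.

\emph{Step 4: factorisation.} Apply Steps 1 and 2 to a countable dense set of $\z$. At almost every point of $Y$ we get
\[
|\mathsf t_s(\z)|=1,\qquad \mathsf t_s(\z)\mathsf t_s(\z/x)=1,\qquad \mathsf t_s(-\z)=\Pi_s\mathsf t_s(\z)\qquad(|\z|=1).
\]
The second identity continues to $x^{1/2}<|\z|<x^{-1/2}$. So all the zeros of $\mathsf t_s$ in $\mathbf A$ lie on the circle $|\z|=x^{-1/2}$, and they are finite in number. By the third identity they come in pairs $\pm\z$. Hence we can choose $\xi_{s,i}$ of modulus one so that $\prod_i\tau(\z/\xi_{s,i})$ has the same zeros.

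The quotient of the two functions has no zeros or poles in $1\le|\z|\le x^{-1}$, and it has modulus one on both boundary circles. It is therefore constant, and the second identity shows that it is $\pm1$. This proves \eqref{prod}. Since $\tau$ is odd, \eqref{par} gives (iii).

\emph{Step 5: the vacua.} By \eqref{Tth}, $T_s(\z)x^D1_\bl=x^D1_{\s_s\bl}$. This does not depend on $\z$, so all $\kappa_s$ vanish on the support of $x^D1_\bl$.

Conversely, the subspace where all $\kappa_s$ vanish is spanned by vectors $y$ with $T_s(\z)y=\eta_sy$ for fixed signs $\eta_s$. Take $|\z|=1$ and multiply this equation on the right by $\phi^s_\bj(\z)^*$. By \eqref{cuntz} we get $\phi^s_j(\z)y=\eta_sy\,\phi^s_j(\z/x)$, that is,
\[
\phi^s_{j,d}\,y=\eta_sx^{-d}\,y\,\phi^s_{j,d}.
\]
So each homogeneous component of $x^{-D}y$ satisfies the hypothesis of Lemma \ref{modes}. Hence $y$ is a combination of the $x^D1_\bl$. This proves (i), and (ii) follows from \eqref{prod} and \eqref{gamma}.
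\end{proof}

\section{The Semi-infinite Tensor Product}\label{s7}

\subsection{Proof of Theorem \ref{main}}

Put $\Gamma_N=\phi^{s(N)}\cdots\phi^{s(1)}$. It is a unitary morphism. Since $\Gamma_{N+1}=(\phi^{s(N+1)}\ot1)\Gamma_N$, the representation $\pi$ is well defined, and it preserves each $\cH_\bl$. Write $\theta_s=\theta_{s,1}$ and
\[
\Theta_N(X)=\Gamma_N^*(X\ot1)\Gamma_N=\theta_{s(1)}\cdots\theta_{s(N)}(X).
\]
The range of $\Theta_N$ is the commutant of $\pi(\cA_N)$.

\emph{Proof of} (i). We must show that a bounded operator $X$ on $\cH$ which commutes with $\pi(\cA)$ is a combination of the $1_\bl$. For every $N$ we have $X=\Theta_N(X_N)$, with $\|X_N\|=\|X\|$. For bounded $Z$, put $\iota(Z)=x^{D/2}Zx^{D/2}\in\cF$. Then
\[
T_s(x^{-1/2})\,\iota(Z)=x^{D/2}\sum_j\phi^s_j(x^{-1})\,Z\,\phi^s_\bj(1)\,x^{D/2}=\iota(\theta_sZ).
\]
Consequently
\[
\iota(X)=T_{s(1)}(x^{-1/2})\cdots T_{s(N)}(x^{-1/2})\,\iota(X_N),
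\]
and $\iota(X_N)$ is bounded in $\cF$. The factors are commuting contractions which preserve the span of the vacua and its complement. Each $s$ occurs infinitely often. So by Theorem \ref{spec}(ii), their product tends to zero on the complement. Hence $\iota(X)$ is a combination of the $x^D1_\bl=\iota(1_\bl)$, as required.

\emph{Proof of} (ii). Write $\Gamma=\Gamma_N$, $\Theta=\Theta_N$ and $\Gamma^{(2)}=(\Gamma\ot1)\Gamma$. By \eqref{exch2} at $\z_1=\z_2=1$, the reordering of sites in Section \ref{s2} reorders the factors of $\Gamma_{N'}$ in the same way. Hence
\[
\pi(A_N(\z))=\Gamma^{(2)*}(1\ot A_N(\z))\Gamma^{(2)}.
\]
For $|\z|=1$, repeated use of \eqref{exch2} gives $A_N(\z)\Gamma(\z)\Gamma(1)\doteq\Gamma(1)\Gamma(\z)$. Now $\Gamma(\z)=\z^D\Gamma\z^{-D}=\Gamma\,\Theta(\z^D)\z^{-D}$, so
\[
\Gamma(1)\Gamma(\z)=\Gamma^{(2)}\,\Theta(\z^D)\z^{-D},\qquad
\Gamma(\z)\Gamma(1)=\Gamma^{(2)}\,\Theta^2(\z^D)\Theta(\z^{-D}).
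\]
We obtain the exact formula
\begin{equation}\label{baxter}
\z^{-D}\doteq\Theta(\z^{-D})\;\pi(A_N(\z))\;\Theta^2(\z^D)\,\Theta(\z^{-D}).
\end{equation}
This gives $Z_1$ and $Z_2$, once the scalar is absorbed into $Z_1$. As $\z\to1$, all the operators in \eqref{baxter} tend strongly to $1$, so the scalar tends to $1$ as well. For $a\in\cA_N$ we have
\[
[\z^{-D},\pi(a)]=Z_1\,\pi([A_N(\z),a])\,Z_2 .
\]
Divide by $\z-1$ and let $\z\to1$. The right side converges strongly to $-\pi([H_N,a])$. This proves the assertions about the domain and the commutator.

\emph{Proof of} (iii). A unitary module is an orthogonal sum of $i$-strings with bases as in \eqref{ev}. Let $\hat f_i$ and $\hat e_i$ be the shifts $u_l\mapsto u_{l\pm1}$ along these strings. They are contractions, and they commute with morphisms. On each string they differ from the upper Kashiwara operators by factors $1+O(q)$. So, on tensor products of upper global basis vectors, $\hat f_iv_b=v_{\tilde f_ib}+O(q)$, and likewise for $\hat e_i$ \cite{Kas}.

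Since $\Phi^{(\ell,\ell+k)}$ is isometric, \eqref{top} gives
\[
\Phi^{(\ell,\ell+k)}(u_l\ot v_\la)=v_{\s\la}\ot u_{l+\ip{h_0,\la}}+o(1)\qquad(q\to0)
\]
in norm. The crystal $B^{(\ell)}\ot B(\la)$ is connected, and there is a crystal isomorphism $\psi$ from it onto $B(\s\la)\ot B^{(\ell+k)}$ with these same values in degree zero; see \cite[Theorems 3.6, 3.8 and the proof of Lemma 3.10]{HKMW}. Applying $\hat e_i$ and $\hat f_i$, we get $\Phi^{(\ell,\ell+k)}v_b=v_{\psi(b)}+o(1)$ for every $b$. Composing these isometries gives
\[
\Gamma_Nv_b=v_{b_N}\ot u_{p_b(N)}\ot\cdots\ot u_{p_b(1)}+o(1),
\]
where $b_N$ and $p_b$ are obtained by composing the maps $\psi$. For the top vector, $p_b=\bar p$. For the alternating chain, this composition is the one that defines the isomorphism in \cite[Section 3.2]{HKMW}.\hfill$\square$

\subsection{The gap}

Suppose that the chain has period $L$. Extend it periodically to both sides, with Hamiltonian $H=\sum_{j\in\mathbf Z}\mathsf h^{(j)}$. Define
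\[
\omega_\bl(a)=\frac{\Tr(x^{2D}1_\bl\pi(a))}{\Tr(x^{2D}1_\bl)},\qquad
\epsilon_0=\prod_{n\ge1}\Bigl(\frac{1-x^n}{1+x^n}\Bigr)^2 .
\]
Put $\Theta=\Theta_L$. Then $\Theta\pi=\pi\mathsf S$ and $\Theta^2(1_\bl)=1_\bl$. By \eqref{inv}, $\Theta$ preserves $\Tr(x^{2D}\,\cdot\,)$. So $\omega_\bl$ is invariant under $\mathsf S^2$, and extends uniquely to an $\mathsf S^2$-invariant state of the two-sided chain.

\begin{thm}\label{gap}
For every local operator $a$,
\[
\omega_\bl(a^*[H,a])\ \ge\ 2\epsilon_0\,\bigl(\omega_\bl(a^*a)-|\omega_\bl(a)|^2\bigr).
\]
Thus $\omega_\bl$ is a ground state of $H$, with gap at least $2\epsilon_0$.
\end{thm}

\begin{proof}
By invariance we may assume that $a\in\mathsf S\cA$. Put
\[
X=1_\bl\pi(a^*),\qquad y=x^DX\in\cF_{\bl\bl},\qquad \mathbf T(\z)=\prod_{i=1}^LT_{s(i)}(\z).
\]
For $|\z|=1$, formula \eqref{Tth} gives
\[
\mathbf T(\z)y=x^D\,\z^D\,\Theta(\z^{-D}X\z^D)\,\z^{-D}.
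\]
By Theorem \ref{main}(ii), the iterated commutators of $D$ with $X$ and $\Theta X$ are bounded. So this expression is norm differentiable along the circle at $\z=1$. By \eqref{ctm}, its derivative is
\[
x^D\bigl([D,\Theta X]-\Theta[D,X]\bigr)=x^D\Theta\bigl(1_\bl\pi([H,a^*])\bigr)=\mathbf T(1)\,x^D1_\bl\pi([H,a^*]).
\]
We can also compute the derivative on $Y$, along a sequence of difference quotients which converges almost everywhere. It equals $-\mathbf T(1)\mathcal Ey$, where
\[
\mathcal E=\sum_{i=1}^L\sum_{k=1}^{\kappa_{s(i)}}\epsilon(\xi_{s(i),k}^{-1}),\qquad
\epsilon(\z)=-\frac{\z\tau'(\z)}{\tau(\z)}=1+2\sum_{n\ge1}\frac{q^n(\z^{2n}+\z^{-2n})}{1+q^{2n}} .
\]
Comparing the two expressions gives $\mathcal Ey=-x^D1_\bl\pi([H,a^*])$. With $\chi=\Tr(x^{2D}1_\bl)$, we obtain
\[
\ip{\mathcal Ey,y}=\chi\,\omega_\bl(a^*[H,a]),\qquad \|y\|^2=\chi\,\omega_\bl(a^*a).
\]
The projection of $y$ onto the vacua has squared norm $\chi|\omega_\bl(a)|^2$.

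On $|\z|=1$, the series for $\epsilon$ is the Fourier series of a positive multiple of Jacobi's function $\operatorname{dn}$ with nome $x$. Its minimum is $\epsilon(1)=\epsilon_0$. By Theorem \ref{spec}(iii), every $\kappa_s$ is even on the support of $y$. So $\mathcal E\ge2\epsilon_0$ on the part of this support where some $\kappa_s\ne0$. The inequality now follows from Theorem \ref{spec}(i).
\end{proof}

For $r=n_1=L=1$, the usual XXZ Hamiltonian
\[
-\frac12\sum_k\bigl(\s^x_k\s^x_{k+1}+\s^y_k\s^y_{k+1}+\Delta\s^z_k\s^z_{k+1}\bigr),\qquad\Delta=\frac{q+q^{-1}}2,
\]
equals $\frac12(x^{-1}-x)H$ up to an additive constant. So for every $\Delta<-1$, the two states $\omega_{\La_0}$ and $\omega_{\La_1}$ are ground states with gap at least $(x^{-1}-x)\epsilon_0$. This is the two-particle threshold predicted in \cite{DFJMN,JM}.

\section{Summary}\label{s8}

We have shown that, throughout the anti-ferromagnetic region, the half transfer matrices are unitary and turn $V(\la_r)\ot\cdots\ot V(\la_1)$ into an irreducible space of states for the half chain. The corner transfer matrix is related to $\z^{-D}$ by the exact formula \eqref{baxter}. The case $r=2$ establishes, in this sense, the identification and the vacua conjectured in \cite{HKMW}. The case $r=1$ does the same for the models of \cite{DFJMN,Idz}. The full transfer matrices have no spectrum other than that of finitely many particles with $|\xi|=1$.

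Two questions are not settled here.
\begin{enumerate}
\item Theorem \ref{spec} gives the form of the spectrum, but not the multiplicities away from the vacua. So it proves only the spectral part of the conjectured equivalence of the local and particle pictures.
\item We work directly in infinite volume. We do not show that $H$ and $H_{CTM}$ have no further ground states, nor that the states $\omega_\bl$ are limits of finite-volume ground states.
\end{enumerate}

\end{document}
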